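\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{comm}[theorem]{Comment}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\underline{$\vartriangleright$ \textsf{#1}}}

\begin{document}

\title[Frozen turbulence on generic flat tori]{Frozen turbulence for the cubic Schr\"odinger equation on generic flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

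\begin{abstract}
We consider the cubic Schr\"odinger equation with coupling $L^{-\gamma}$ on a flat torus of size $L$ and dimension $d\ge2$. For almost every shape of the torus and every $\gamma>d$, we prove that all the Fourier actions are frozen for times up to $L^{3\gamma-d-\eps}$, which is beyond the kinetic time $L^{2\gamma}$. Hence the wave kinetic equation fails for these scaling laws. The result holds for all data whose Fourier coefficients lie below a fixed decaying profile, and in this class the threshold $\gamma=d$ is sharp. It rests on a cancellation: the six-wave amplitude vanishes on the nontrivial exact resonances, in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wave turbulence theory predicts that the spectrum of weakly interacting waves in a large box obeys a kinetic equation. For the cubic Schr\"odinger equation in a box of size $L$, with coupling $\alpha=L^{-\gamma}$, the relevant time scale is $\Tk=\alpha^{-2}$. Deng and Hani proved this prediction for $d\ge3$ and $0<\gamma<1$ \cite{DH21,DH23a,DH23b}, and they raised the problem of finding which scaling laws $\gamma$ are admissible \cite{DH22}. On rectangular tori, the obstruction comes from exact four-wave resonances. These outnumber the quasi-resonances when $\gamma>1$ for the square torus, and when $\gamma>d/2$ for generic side lengths.

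A generic flat torus is not rectangular and has no nontrivial four-wave resonance, so this obstruction disappears. Collot and Germain \cite[\S1.6]{CG20} proposed to show that, for a generic dispersion relation of quadratic growth, the kinetic equation appears as soon as $\gamma>1$ (in our units). On the other hand, physicists expect that a weak enough nonlinearity cannot bridge the gaps between the discrete frequencies, so that the transfer of energy stops. This is the \emph{frozen turbulence} of Pushkarev and Zakharov \cite{PZ00}; see also \cite{LN10}. In this paper we prove that, on generic flat tori, the frozen regime contains all the scaling laws $\gamma>d$.

Let $d\ge2$ and let $G$ be a real symmetric positive definite $d\times d$ matrix. We consider
\begin{equation}\tag{NLS}\label{nls}
i\partial_tu+\operatorname{div}(G\nabla u)=\alpha|u|^2u,\qquad x\in\T^d_L:=\R^d/(2\pi L\Z)^d,
\end{equation}
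where $\alpha\in\R$. Up to a linear change of variables, this is the cubic Schr\"odinger equation on an arbitrary flat torus. We write $u(x)=L^{-d/2}\sum_{k\in\Z^d}u_ke^{ik\cdot x/L}$ and identify $u$ with the sequence $(u_k)$. Then \eqref{nls} becomes
\begin{equation}\label{fourier}
i\dot u_k=\omega_ku_k+\mu\sum_{k_1+k_2=k+l}u_{k_1}u_{k_2}\overline{u_l},\qquad \omega_k=\frac{k\cdot Gk}{L^2},\quad\mu=\frac{\alpha}{L^{d}}.
\end{equation}
Its Hamiltonian is
\[
H=\sum_k\omega_k|u_k|^2+\frac\mu2\sum_{k_1+k_2=l_1+l_2}u_{k_1}u_{k_2}\overline{u_{l_1}u_{l_2}}=:H_2+\mu P_4 .
\]

\subsection{Main result}
Our results hold for $G$ in a set $\mathscr G$ of positive definite matrices whose complement has zero Lebesgue measure. This set is defined by counting conditions in Proposition \ref{prop:count}. We write $\langle x\rangle=\max(1,|x|)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $G\in\mathscr G$, $\gamma>d$ and $\eps>0$. There exist $s$ and $L_0$ such that the following holds for all $L\ge L_0$ and $|\alpha|\le L^{-\gamma}$. If
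\begin{equation}\label{data}
|u_k(0)|\le\langle k/L\rangle^{-s}\quad\text{for all }k\in\Z^d,
\end{equation}
then the solution of \eqref{nls} exists in $C([-T,T];H^d(\T^d_L))$ with $T=L^{3\gamma-d-\eps}$, and for $|t|\le T$
\begin{equation}\label{frozen}
\sup_{k\in\Z^d}\langle k/L\rangle^{2d}\,\big||u_k(t)|^2-|u_k(0)|^2\big|\le L^\eps\big(L^{d-\gamma}+|t|L^{d-3\gamma}\big).
\end{equation}
\end{theorem}

No randomness is required, but the theorem applies to the data of wave turbulence theory.

\begin{corollary}\label{cor:gauss}
Let $G\in\mathscr G$, $\gamma>d$, $\alpha=\pm L^{-\gamma}$ and $0<\eps<\gamma-d$. Let $u_k(0)=\sqrt{n_{\rm in}(k/L)}\,g_k$, where $n_{\rm in}\ge0$ is a Schwartz function and the $g_k$ are standard complex Gaussian variables. For $L$ large, the conclusion of Theorem \ref{thm:main} holds on an event $\mathcal A_L$ of probability at least $1-\exp(-L^{\eps/20})$. In particular, for every $\theta_0>0$,
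\[
\sup_{|t|\le\theta_0\Tk}\ \sup_{k\in\Z^d}\Big|\mathbb E\big[\mathbf 1_{\mathcal A_L}|u_k(t)|^2\big]-n_{\rm in}(k/L)\Big|=O(L^{d-\gamma+\eps}).
\]
\end{corollary}

Thus the limiting spectrum is constant in time. It does not solve the wave kinetic equation, unless $n_{\rm in}$ is a stationary solution. Our last statement shows that the assumption $\gamma>d$ cannot be relaxed in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $G$ be positive definite, $0\le\gamma\le d$ and $\alpha=\pm L^{-\gamma}$. Let $u_k(0)=1$ if $0<|k|\le L$, and $u_k(0)=0$ otherwise. There is $c>0$ such that, for $L$ large, the mode $k=0$ satisfies $|u_0(t)|\ge c$ at some time $t\in(0,1]$.
\end{proposition}

\begin{comm}
Here is the heuristic meaning of the threshold. Each mode belongs to about $L^{2d}$ quartets, whose frequency mismatches have mean spacing $L^{-2d}$. The kinetic equation needs many mismatches smaller than $1/\Tk$, and this requires $\gamma<d$. This count does not explain the freezing, however. Two quartets with opposite mismatches $\pm\Omega$ form an exactly resonant sextet, with coupling $\mu^2/\Omega$. For $\Omega\approx L^{-2d}$ this is $1/\Tk$, however large $\gamma$ is. We can go past the kinetic time because these contributions cancel.
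\end{comm}

\begin{comm}
The example of Proposition \ref{prop:sharp} has coherent phases. For Gaussian data we prove nothing when $\gamma\le d$; in particular we do not derive the kinetic equation for $1<\gamma<d$. We do not claim that the time $L^{3\gamma-d}$ is optimal.
\end{comm}

\subsection{Related results}
The first derivation of the kinetic equation for \eqref{nls} out of equilibrium, on times shorter than $\Tk$, is due to Buckmaster--Germain--Hani--Shatah \cite{BGHS21}. The closest work to ours is that of Collot--Germain \cite{CG20}. For $d\ge3$, $\gamma>1$ and almost every $G$ near the identity, they control the solution with Gaussian data up to the time $L^{-\eps}\min(\Tk,L^d)$. When $\gamma>d$ this is less than $\Tk^{1/2}$. Corollary \ref{cor:gauss} shows that their question has a negative answer for generic quadratic forms when $\gamma>d$. We do not consider other dispersion relations.

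On the square torus, deterministic data of the type \eqref{data} were studied in the same range $\gamma>d$ by Faou--Germain--Hani \cite{FGH16} and in \cite{BGHS18}. There the spectrum does evolve, following the continuous resonant equation. Exact resonances also drive the discrete turbulence of \cite{DKMV21}. To our knowledge, no frozen regime reaching the kinetic time had been established for \eqref{nls} with $d\ge2$.

On a fixed non-rectangular torus, Bernier--Camps \cite{BC24} used the triviality of the four-wave resonances to prove that most small solutions are stable for arbitrarily long polynomial times. Their theorem excludes a set of data and assumes smallness in $H^s$ with $s$ large, which is much stronger than $\gamma>d$. In dimension one, the Birkhoff normal form of the cubic equation is known to depend only on the actions up to order six (see for instance \cite{BFG20}), as one expects from integrability. Proposition \ref{prop:cancel} extends this fact to generic tori of any dimension. We have not found this extension in the literature.

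\subsection{Proof strategy and paper outline}
We cut the frequencies slightly above $L$ and run a double bootstrap. High modes are controlled by a normal form with large divisors. Low modes solve a finite dimensional system in which the high modes act as a small forcing. We take this scheme from Bernier--Camps--Gr\'ebert--Wang \cite{BCGW23}. Section \ref{sec:setting} introduces the weights and Section \ref{sec:high} treats the high modes.

The threshold is decided by the low modes. Section \ref{sec:res} contains the two arithmetic inputs. The first is a pair correlation bound for the mismatches, valid down to their mean spacing. It is proved in Appendix \ref{app} by averaging over $G$, in the spirit of Sarnak \cite{Sar97}. The second is the six-wave cancellation.

In Section \ref{sec:low} we solve the low mode system on time intervals of length about $L^{2d}$. We use a variant of Bourgain's spaces \cite{Bou93} in which the supremum over $k$ is taken \emph{inside} the norm in the time frequency. This is possible because the mismatch of a quartet is invariant under translations, and it is the reason why pair correlations suffice. We then add two corrections to each action, as in \cite{CKSTT03}. Thanks to the cancellation, the corrected action moves by about $L^{3(d-\gamma)}$ on each interval. The main results are deduced in Section \ref{sec:proof}.

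\subsection{Notations}
We write $a\lesssim b$ if $a\le C'b$, where $C'$ may depend on $d,G,\gamma,\eps$ and on the parameters $\kappa,r,s$ chosen below, but not on $L$ or on the solution. In an exponent, $C$ denotes a constant that depends only on $d$ and may change from line to line. The size $L$ is always assumed large enough. The actions are $I_k=|u_k|^2$. The Hamiltonian vector field and the Poisson bracket are
\[
(X_P)_k=-i\partial_{\bar u_k}P,\qquad\{P,P'\}=-i\sum_k\big(\partial_{u_k}P\,\partial_{\bar u_k}P'-\partial_{\bar u_k}P\,\partial_{u_k}P'\big),
\]
so that $\dot P=\{P,H\}$ along the flow of $H$.

\section{Functional setting and polynomials}\label{sec:setting}

\subsection{Parameters and weights}
It is enough to prove Theorem \ref{thm:main} when $\eps\le\min(1,\gamma-d)$. We first fix $\kappa>0$, small in terms of $d$ and $\eps$, with $8d\kappa\le\eps$. We let $K$ be the power of $2$ in $[L^{1+2\kappa},2L^{1+2\kappa})$ and set
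\[
K_0=L^{1+\kappa},\quad\Lambda=L^{3\gamma+3},\quad A=L^{2\gamma+2d},\quad\eta=L^{d-\gamma+4d\kappa},\quad W=L^{\kappa s}.
\]
Then $K\le L^2$ and $|\mu|K^{2d}\lesssim\eta\le L^{-\eps/2}$. We choose an integer $r\ge2$ and $s\ge2d$ so large that
\begin{equation}\label{rs}
\eta^r\le L^{-3\gamma-1},\qquad W^{-1/4}\Lambda^dA\le L^{-4\gamma}.
\end{equation}
We use two weights:
\[
w_k=\begin{cases}\langle k/L\rangle^s&\text{if }|k|\le K_0,\\ W\max\big((K_0/|k|)^{s/4},W^{-1/4}\big)&\text{if }|k|>K_0,\end{cases}
\]
\[
m_k=\min\big(\langle k/L\rangle^s,W\big)\,\langle k/\Lambda\rangle^d .
\]
The weight $w$ increases up to the value $W$, reached at $|k|=K_0$. It then decreases, and equals $W^{3/4}$ for $|k|\ge K$. This decrease makes the high modes negligible in the equation for the low ones. Note that $m_k=w_k$ for $|k|\le K_0$. We set
\[
\|u\|_w=\sum_kw_k|u_k|,\qquad\|u\|_m^2=\sum_km_k^2|u_k|^2,\qquad\|u\|_*=\|u\|_w+\frac{K^d}{A}\|u\|_m .
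\]

\begin{lemma}[Algebra property]\label{lem:alg}
We have $w_{k+l}\lesssim w_kw_l$ and $m_{k+l}\lesssim m_k+m_l$. Hence $\|u*v\|_w\lesssim\|u\|_w\|v\|_w$ and $\|u*v\|_*\lesssim\|u\|_*\|v\|_*$.
\end{lemma}
\begin{proof}
Both weights are radial, at least $1$, and vary by a bounded factor when $|k|$ does. Since $m$ is nondecreasing in $|k|$, the bound on $m$ follows. For $w$, assume $|k|\ge|l|$. If $|k+l|\ge|k|/2$, then $w_{k+l}\lesssim w_k$. Otherwise $|l|\ge|k|/2$. In that case either $|k|\le K_0$ and $w_{k+l}\le w_k$, or $|k|>K_0$ and $w_kw_l\gtrsim W^{3/2}\ge w_{k+l}$. We conclude by Young's inequality.
\end{proof}

\subsection{Controlled solutions}
Until the end of Section \ref{sec:low} we replace \eqref{fourier} by its Galerkin truncation to the modes $|k|\le K_\infty$, where $K_\infty\ge3K$ is arbitrary. No constant depends on $K_\infty$. The truncated solutions are global, since the mass $\mathcal M=\sum|u_k|^2$ is conserved.

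\begin{definition}
A solution whose initial datum satisfies \eqref{data} is \emph{controlled} on $[0,T']$, where $T'\le L^{3\gamma}$, if on this interval
\begin{equation}\label{control}
\max_{|k|\le K}w_k|u_k(t)|\le2\qquad\text{and}\qquad\|u(t)\|_m\le A .
\end{equation}
\end{definition}

From \eqref{data} and $s\ge2d$ we get
\begin{equation}\label{init}
\sup_kw_k|u_k(0)|\le1,\qquad\|u(0)\|_m^2\lesssim K_0^d\le A^2/L .
\end{equation}
For a controlled solution, the Cauchy--Schwarz inequality gives $\sum_{|k|>K}w_k|u_k|\lesssim W^{-1/4}\Lambda^{d/2}A$. By \eqref{rs}, it follows that
\begin{equation}\label{tail}
\sum_{|k|>K}w_k|u_k(t)|\le L^{-4\gamma},\qquad\|u(t)\|_*\lesssim K^d .
\end{equation}

\subsection{Polynomials}
All our monomials have the form
\[
z=u_{k_1}\cdots u_{k_n}\overline{u_{l_1}\cdots u_{l_n}},\qquad k_1+\dots+k_n=l_1+\dots+l_n .
\]
The \emph{frequency} of $z$ is $\Omega(z)=\sum\omega_{l_i}-\sum\omega_{k_i}$, so that $\{z,H_2\}=i\Omega(z)z$. Let $\mathcal H_n$ be the space of real valued homogeneous polynomials of degree $2n$ made of such monomials. We write them as sums over the ordered indices, with symmetric coefficients, and $\|P\|_\infty$ denotes the largest modulus of a coefficient.

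\begin{lemma}[Brackets and vector fields]\label{lem:poly}
Let $P\in\mathcal H_n$ and $P'\in\mathcal H_{n'}$. With constants depending also on $n,n'$, we have $\|\{P,P'\}\|_\infty\lesssim\|P\|_\infty\|P'\|_\infty$ and
\[
\|X_P(u)\|_*\lesssim\|P\|_\infty\|u\|_*^{2n-1},\qquad\|\mathrm dX_P(u)h\|_*\lesssim\|P\|_\infty\|u\|_*^{2n-2}\|h\|_* .
\]
\end{lemma}
\begin{proof}
In a bracket, the contracted index is determined by the other ones through the momentum condition. This gives the first bound. The components of $X_P(u)$ are bounded by $n\|P\|_\infty$ times a convolution of $2n-1$ copies of $(|u_k|)$ or $(|u_{-k}|)$, and similarly for the differential. So Lemma \ref{lem:alg} applies.
\end{proof}

\section{Dynamics of the high modes}\label{sec:high}

We first remove the monomials of frequency larger than $1$. No small divisor is involved, and the construction is the standard Birkhoff one (see \cite{BG06,BCGW23}).

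\begin{proposition}[Normal form]\label{prop:bnf}
There are $\delta_0>0$, independent of $L$, and a symplectic diffeomorphism $\Phi$ from the ball $\{|\mu|\|v\|_*^2<\delta_0\}$ onto a set containing $\{|\mu|\|u\|_*^2<\delta_0/4\}$, such that
\[
H\circ\Phi=H_2+\sum_{n=2}^r\mu^{n-1}Z_n+R .
\]
Here $Z_n\in\mathcal H_n$ contains only monomials with $|\Omega|\le1$, and
\[
\|Z_n\|_\infty\lesssim1,\qquad\|\Phi(v)-v\|_*\lesssim|\mu|\|v\|_*^3,\qquad\|X_R(v)\|_*\lesssim|\mu|^r\|v\|_*^{2r+1}.
\]
\end{proposition}
\begin{proof}
Assume that the terms of degree less than $2j$ have been normalized, that the terms of degree $2n\le2r$ are $\mu^{n-1}$ times polynomials with bounded coefficients, and that the remainder is as stated. Let $\mu^{j-1}P$ be the term of degree $2j$, and let $Z_j$ be the part of $P$ with $|\Omega|\le1$. Dividing the other coefficients by $i\Omega$, we get $\chi\in\mathcal H_j$ such that $\{H_2,\chi\}=Z_j-P$ and $\|\chi\|_\infty\le\|P\|_\infty$.

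By Lemma \ref{lem:poly} and Gr\"onwall's inequality, the flow $\Phi^t$ of $\mu^{j-1}\chi$ exists for $|t|\le1$ when $|\mu|\|v\|_*^2$ is small. It moves $v$ by $O(|\mu|\|v\|_*^3)$, and $\mathrm d\Phi^t$ and its inverse have norm at most $2$. We compose with $\Phi^1$ and expand each homogeneous term by Taylor's formula in $t$, up to the degree $2r$. The term of degree $2j$ becomes $\mu^{j-1}Z_j$. The other new terms are iterated brackets of polynomials with bounded coefficients, because $H_2$ only enters through $\{H_2,\chi\}$.

The new remainder consists of $R\circ\Phi^1$ and of integrals of terms $\mu^{n-1}P'\circ\Phi^t$, with $r<n\le2r$, $P'\in\mathcal H_n$ and $\|P'\|_\infty\lesssim1$. It satisfies the required bound, since $X_{F\circ\Phi^t}=(\mathrm d\Phi^t)^{-1}X_F\circ\Phi^t$. We take for $\Phi$ the composition of the maps obtained for $j=2,\dots,r$. Its inverse is given by the flows at time $-1$.
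\end{proof}

\begin{proposition}[High modes]\label{prop:high}
If $u$ is controlled on $[0,T']$, then $\|u(t)\|_m\le A/2$ on $[0,T']$.
\end{proposition}
\begin{proof}
By \eqref{tail} we have $|\mu|\|u\|_*^2\lesssim\eta$. So $v=\Phi^{-1}(u)$ is well defined, it follows the flow of $H\circ\Phi$, and
\begin{equation}\label{uv}
\|v\|_w\lesssim K^d,\qquad\|v\|_m\lesssim A,\qquad\|u-v\|_m\lesssim\eta A .
\end{equation}
Let $\rho_k=m_k^2\mathbf 1_{|k|>K_0}$ and $\mathcal E(v)=\sum\rho_k|v_k|^2$. This quantity commutes with $H_2$. For a monomial $z$ we have $|\{\mathcal E,z\}|=|\Delta||z|$, where $\Delta=\sum\rho_{k_i}-\sum\rho_{l_i}$.

Consider a monomial of $Z_n$ with $\Delta\ne0$, and order its indices as $|j_1|\ge|j_2|\ge\cdots$. Then $|j_1|>K_0$, and the momentum condition gives $|j_2|\ge|j_1|/2r$. Let $c_0>0$ be small in terms of $r$ and $G$.

\step{(1) Three large indices.} If $|j_3|>c_0K_0$, then $w_{j_3}\gtrsim W^{3/4}$, and therefore
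\[
|\Delta|\le2r\,m_{j_1}^2\lesssim W^{-3/4}m_{j_1}m_{j_2}w_{j_3}.
\]

\step{(2) Two large indices.} Assume $|j_3|\le c_0K_0$. If $j_1,j_2$ were both among the $k_i$, or both among the $l_i$, we would have $|\Omega|\gtrsim(K_0/L)^2$, which contradicts $|\Omega|\le1$. Hence $|j_1-j_2|\le2rc_0K_0\le K_0/2$ and $|\Delta|=|\rho_{j_1}-\rho_{j_2}|$.

If $|j_2|>K_0$, then $|\Delta|\lesssim(K_0/\Lambda)m_{j_1}m_{j_2}$, because $\log m$ is $(d/\Lambda)$-Lipschitz on $\{|k|>K_0\}$. If $|j_2|\le K_0$, both indices have modulus in $[K_0/2,3K_0/2]$, and $|\Delta|=W^2\lesssim w_{j_1}w_{j_2}$.

\step{(3) Summation.} By Young's inequality and $|\mu|\|v\|_w^2\lesssim1$,
\[
\big|\{\mathcal E,\mu^{n-1}Z_n\}\big|\lesssim\Big(W^{-3/4}+\frac{K_0}{\Lambda}\Big)\|v\|_m^2+\|v\|_w^2 .
\]
Moreover $|\{\mathcal E,R\}|\le2\|v\|_m\|X_R(v)\|_m\lesssim\eta^rA^2$. By \eqref{rs} and \eqref{uv}, each of these terms is $O(L^{-3\gamma-1}A^2)$. Since $T'\le L^{3\gamma}$, we obtain $\mathcal E(v(t))\lesssim\|v(0)\|_m^2+A^2/L$. Finally $\|v\|_m^2\le\|v\|_w^2+\mathcal E(v)$. Thus \eqref{init} and \eqref{uv} give $\|u(t)\|_m\lesssim(\eta+L^{-1/2})A$, which is at most $A/2$ for $L$ large.
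\end{proof}

\section{Small divisors and resonances}\label{sec:res}

\subsection{Four-wave mismatches}
The mismatch of a quartet does not depend on its position:
\begin{equation}\label{mismatch}
\omega_k+\omega_{k+p+q}-\omega_{k+p}-\omega_{k+q}=2L^{-2}\,p\cdot Gq .
\end{equation}
We call \emph{shape} a pair $\pi=(p,q)\in\Z^d\times\Z^d$ with $0<|p|,|q|\le6K$, and we set
\[
\nu_\pi=2K^{2d-2}\,p\cdot Gq .
\]
There are about $K^{2d}$ shapes and $|\nu_\pi|\lesssim K^{2d}$, so the mean spacing of these numbers is of order $1$.

\begin{proposition}[Counting estimates]\label{prop:count}
For almost every $G$ we have:
\begin{enumerate}
\item[(i)] $\tr(GM)\ne0$ for every nonzero symmetric integer matrix $M$.
\end{enumerate}
Moreover, for every $\kappa>0$ and every large enough power of two $K$:
\begin{enumerate}
\item[(ii)] $\#\{\pi:|\nu_\pi|\le R\}\le K^\kappa R$ for all $R>0$;
\item[(iii)] $\#\{(\pi,\pi'):|\nu_\pi|\le R,\ 0<|\nu_\pi-\nu_{\pi'}|\le\delta\}\le K^\kappa R\delta$ for all $R\ge1$ and $0<\delta\le1$;
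\item[(iv)] each value $\nu_\pi$ is taken by at most $K^\kappa$ shapes.
\end{enumerate}
We denote by $\mathscr G$ the set of the positive definite matrices with these properties.
\end{proposition}

The proof is given in Appendix \ref{app}. By (i), $p\cdot Gq\ne0$ for all nonzero integer vectors $p,q$. By (ii), $|\nu_\pi|\ge K^{-\kappa}$.

\subsection{Six-wave resonances}

\begin{proposition}[Cancellation]\label{prop:cancel}
Let $G\in\mathscr G$ and let $k_1,k_2,k_3,l_1,l_2,l_3\in\Z^d$ satisfy $\sum k_j=\sum l_j$ and $\sum\omega_{k_j}=\sum\omega_{l_j}$. Then either $(k_j)$ is a permutation of $(l_j)$, or $k_j\ne l_n$ for all $j,n$ and
\begin{equation}\label{cancel}
\sum_{n=1}^3\ \sum_{1\le j<j'\le3}\frac1{(k_j-l_n)\cdot G(k_{j'}-l_n)}=0 .
\end{equation}
\end{proposition}
\begin{proof}
If $k_j=l_n$ for some $j,n$, the four other vectors form a quartet with zero mismatch. By \eqref{mismatch} they coincide in pairs, and we are in the first case. So we assume $k_j\ne l_n$ for all $j,n$.

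\step{(1) The six points lie on an ellipse.} By (i), $\sum k_j\otimes k_j=\sum l_j\otimes l_j$. After a common translation by a real vector, which preserves this identity and the sum in \eqref{cancel}, we may assume $\sum k_j=\sum l_j=0$. The maps $\xi\mapsto(k_j\cdot\xi)_j$ and $\xi\mapsto(l_j\cdot\xi)_j$ then send $\R^d$ to the plane $E=\{x\in\R^3:\sum x_j=0\}$, and the two images of each $\xi$ have the same norm. So the second map is the first one followed by an isometry of $E$. Exchanging $l_1$ and $l_2$ if necessary, we may assume that this isometry is a rotation.

We now take the labels in $\Z/3\Z$. The map $\zeta\mapsto(\operatorname{Re}\zeta e^{4i\pi j/3})_j$ is a similarity from $\mathbb C$ onto $E$. Hence there are $\zeta\in\mathbb C^d$ and $\phi\in\R$ such that
\[
k_j=\operatorname{Re}\big(\zeta e^{4i\pi j/3}\big),\qquad l_n=\operatorname{Re}\big(\zeta e^{2i\phi+4i\pi n/3}\big).
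\]

\step{(2) The sum factorizes.} From $e^{2ix}-e^{2iy}=2i\sin(x-y)e^{i(x+y)}$ we get $k_j-l_n=a_{j-n}e_{j+n}$, where
\[
a_j=2\sin(2\pi j/3-\phi)\in\R,\qquad e_j=\operatorname{Re}\big(i\zeta e^{i\phi+2i\pi j/3}\big)\in\R^d .
\]
The three pairs $\{j,j'\}$ are the pairs $\{j,j+1\}$, and $(j,n)\mapsto(j-n,j+n)$ is a bijection of $(\Z/3\Z)^2$. Since no denominator vanishes, the sum in \eqref{cancel} equals
\[
\Big(\sum_j\frac1{a_ja_{j+1}}\Big)\Big(\sum_n\frac1{e_n\cdot Ge_{n+1}}\Big).
\]
The first factor is $(a_0+a_1+a_2)/(a_0a_1a_2)=0$.
\end{proof}

\section{Dynamics of the low modes}\label{sec:low}

The goal of this section is the following estimate.

\begin{proposition}[Low modes]\label{prop:low}
If $u$ is controlled on $[0,T']$, then for $|k|\le K$ and $0\le t\le T'$
\[
w_k^2\,\big||u_k(t)|^2-|u_k(0)|^2\big|\lesssim L^{C\kappa}\big(L^{d-\gamma}+tL^{d-3\gamma}\big).
\]
\end{proposition}

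\subsection{Setting}
Let $B=\{k\in\Z^d:|k|\le3K\}$. In this section, polynomials only involve modes in $B$. We set
\[
Q_0=-\frac12\sum_k|u_k|^4,\qquad Q=\frac12\sum_{\substack{k_1+k_2=l_1+l_2\\k_1\notin\{l_1,l_2\}}}u_{k_1}u_{k_2}\overline{u_{l_1}u_{l_2}}.
\]
Thus $\partial_{\bar u_k}Q=\sum_\pi u_{k+p}u_{k+q}\overline{u_{k+p+q}}$, where the sum runs over the shapes for which the three indices are in $B$. Separating in \eqref{fourier} the terms with $k\in\{k_1,k_2\}$, we get for $k\in B$
\begin{equation}\label{low}
i\dot u_k=(\omega_k+2\mu\mathcal M)u_k+\mu\,\partial_{\bar u_k}(Q_0+Q)+f_k(t).
\end{equation}
Each term of $f_k$ contains a mode outside $B$. For a controlled solution, \eqref{tail} and Lemma \ref{lem:alg} give
\begin{equation}\label{forcing}
\|f(t)\|_w\lesssim L^{-4\gamma},\qquad\max_{k\in B}w_k|u_k(t)|\le2 .
\end{equation}

Our unit of time is $\tau=L^2K^{2d-2}$, so that $\tau$ times the mismatch \eqref{mismatch} is $\nu_\pi$. We set $\tilde\mu=\mu\tau$. Note that $L^{2d}\le\tau\le K^{2d}$ and $|\tilde\mu|\lesssim\eta$.

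\subsection{Spectral measures}
For a positive measure $\sigma$ on $\R$ and $\beta\in\R$, we set
\[
\|\sigma\|_\beta^2=\sum_{n\in\Z}\langle n\rangle^{2\beta}\sigma\big([n,n+1)\big)^2 .
\]
We fix $b=\frac12+\kappa$, and we denote by $\check\sigma$ the reflection of $\sigma$, whose norms are equivalent to those of $\sigma$. We have
\begin{gather}
\sigma(\R)\lesssim\|\sigma\|_b,\qquad\int\langle\lambda\rangle^{-1}\mathrm d\sigma(\lambda)\lesssim\|\sigma\|_{b-1},\label{mass}\\
\|\sigma*\sigma'\|_\beta\lesssim\|\sigma\|_b\|\sigma'\|_\beta\qquad\text{for }\beta\in\{b,b-1\}.\label{prod}
\end{gather}
The bounds \eqref{mass} follow from the Cauchy--Schwarz inequality. For \eqref{prod}, let $x_n,x'_n$ be the masses of $[n,n+1)$ for $\sigma,\sigma'$. Its mass for $\sigma*\sigma'$ is at most $(x*x')_n+(x*x')_{n-1}$. So \eqref{prod} is the product rule $H^b\cdot H^\beta\subset H^\beta$ on the circle, which holds for $b>\frac12$ and $|\beta|\le b$.

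We introduce the even measures
\[
\nu=\sum_\pi\delta_{\nu_\pi},\qquad\bar\nu=\delta_{\{0\}}+\nu,\qquad\sigma_4=|\lambda|^{-1}\nu,\qquad\sigma_6=\mathbf 1_{\lambda\ne0}|\lambda|^{-1}(\sigma_4*\bar\nu),
\]
where $\delta_{\{0\}}$ is the Dirac mass at the origin.

\begin{lemma}[Size of the measures]\label{lem:measures}
We have $\|\bar\nu\|_{b-1}+\|\sigma_4\|_b+\|\sigma_6\|_b\lesssim L^{C\kappa}$.
\end{lemma}
\begin{proof}
For $R\ge1$, the sum $\sum_{|n|\le R}\nu([n,n+1))^2$ is at most the number of pairs with $|\nu_\pi|\le R+1$ and $|\nu_\pi-\nu_{\pi'}|\le1$. By Proposition \ref{prop:count}, this number is $O(K^{2\kappa}R)$. Summing over the dyadic $R\lesssim K^{2d}$, we get $\|\nu\|_{b-1}^2\lesssim K^{(4d+2)\kappa}$. Since $|\nu_\pi|\ge K^{-\kappa}$, we also have $\|\sigma_4\|_b\lesssim K^\kappa\|\nu\|_{b-1}$.

The restriction of $\sigma_6$ to $\{|\lambda|\ge1\}$ has norm $O(\|\sigma_4*\bar\nu\|_{b-1})$, which is $O(L^{C\kappa})$ by \eqref{prod}. Since $\nu$ is even, the mass of the remaining part is
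\[
\sum_{|\nu_\pi|<1}\frac1{\nu_\pi^2}+\sum_{0<|\nu_\pi-\nu_{\pi'}|<1}\frac1{|\nu_\pi||\nu_\pi-\nu_{\pi'}|}.
\]
The first sum is at most $K^{3\kappa}$. We split the second one according to the dyadic sizes $R$ of $\langle\nu_\pi\rangle$ and $\delta$ of $|\nu_\pi-\nu_{\pi'}|$. By (iii), each piece is $O(K^{2\kappa})$, and it is empty unless $\delta\gtrsim K^{-2d-\kappa}$. So there are $O(\log^2K)$ pieces.
\end{proof}

Let $P=\sum_zP_zz$ be a polynomial, written as a sum over distinct monomials. Its \emph{spectral measure} is $\sigma_P=\sum_z|P_z|\delta_{\tau\Omega(z)}$. We say that $P$ is \emph{attached to $k$} if it has degree at most $8$ and if, in each of its monomials, the product of the weights $w_j$ of the indices is $\gtrsim w_k^2$. For such a polynomial and a controlled solution, \eqref{forcing} gives
\begin{equation}\label{pointwise}
|P(u)|\lesssim w_k^{-2}\sigma_P(\R),\qquad|\mathrm dP(u)h|\lesssim w_k^{-2}\sigma_P(\R)\|h\|_w .
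\end{equation}
After integration in time, the total mass can be replaced by a much smaller norm.

\begin{lemma}[Oscillatory integrals]\label{lem:osc}
Let $u$ be controlled on $[0,T']$ and let $P$ be attached to $k$. If $0\le t_0\le t_1\le T'$ and $t_1-t_0\le\tau$, then
\[
\Big|\int_{t_0}^{t_1}P(u(t))\,\mathrm dt\Big|\lesssim\tau\,w_k^{-2}\,\|\sigma_P\|_{b-1}.
\]
\end{lemma}
\begin{proof}
Let $\theta_1=(t_1-t_0)/\tau\le1$. For $j\in B$ and $0\le\theta\le\theta_1$, set
\[
c_j(\theta)=e^{i(\omega_j+2\mu\mathcal M)\tau\theta}u_j(t_0+\tau\theta).
\]
By \eqref{low} we have $i\partial_\theta c=\tilde\mu\mathcal N(c)+g$, where
\[
\mathcal N(c)_j=-|c_j|^2c_j+\sum_\pi e^{i\nu_\pi\theta}c_{j+p}c_{j+q}\overline{c_{j+p+q}}
\]
and $\|g(\theta)\|_w\lesssim\tau L^{-4\gamma}\le1$. We extend $g$ by zero outside $[0,\theta_1]$.

\step{(1) The spaces.} We write functions of $\theta\in\R$ as $h(\theta)=\int e^{i\lambda\theta}\hat h(\lambda)\,\mathrm d\lambda$. For a family $h=(h_j)_{j\in B}$ we set
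\[
\sigma_h=\Big(\max_{j\in B}w_j|\hat h_j(\lambda)|\Big)\mathrm d\lambda,\qquad\|h\|_{X^\beta}=\|\sigma_h\|_\beta .
\]
By \eqref{mass}, $X^b$ is a Banach space of bounded continuous functions. Bounding the maximum by the $\ell^2$ norm and using Plancherel's identity, we get $\|g\|_{X^{b-1}}\le\|g\|_{X^0}\lesssim1$.

\step{(2) Trilinear estimate.} The numbers $\nu_\pi$ do not depend on $j$, and $w_j\lesssim w_{j+p}w_{j+q}w_{j+p+q}$. Hence
\[
\sigma_{\mathcal N(h)}\lesssim\bar\nu*\sigma_h*\sigma_h*\check\sigma_h .
\]
By \eqref{prod} and Lemma \ref{lem:measures}, $\|\mathcal N(h)\|_{X^{b-1}}\lesssim L^{C\kappa}\|h\|_{X^b}^3$. The same bound holds for the associated trilinear map.

\step{(3) Duhamel operator.} Let $\psi\in C_c^\infty(\R)$ be equal to $1$ on $[0,1]$, and let $\mathcal Ih(\theta)=\psi(\theta)\int_0^\theta h$. In Fourier variables, $\mathcal I$ has the kernel
\[
\frac{\hat\psi(\lambda-\lambda')-\hat\psi(\lambda)}{i\lambda'}=O\Big(\langle\lambda'\rangle^{-1}\big(\langle\lambda-\lambda'\rangle^{-3}+\langle\lambda\rangle^{-3}\big)\Big).
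\]
This bound is the same for all the components. So \eqref{mass} and \eqref{prod} give $\|\mathcal Ih\|_{X^b}\lesssim\|h\|_{X^{b-1}}$.

\step{(4) Fixed point.} By \eqref{forcing} we have $\|\psi\,c(0)\|_{X^b}\lesssim1$. Moreover $\eta L^{C\kappa}\to0$ if $\kappa$ is small enough. Therefore
\[
h\mapsto\psi\,c(0)-i\mathcal I\big(\tilde\mu\mathcal N(h)+g\big)
\]
is a contraction on a ball of $X^b$ of radius $O(1)$. By uniqueness for ordinary differential equations, its fixed point $h$ coincides with $c$ on $[0,\theta_1]$.

\step{(5) Conclusion.} On $[0,\theta_1]$, the function $P(u(t_0+\tau\theta))$ is equal to
\[
F(\theta)=\sum_zP_ze^{i\tau\Omega(z)\theta}z(h(\theta)).
\]
Since $P$ is attached to $k$, the measure $w_k^2|\hat F|\,\mathrm d\lambda$ is bounded by a constant times a sum of convolutions of $\sigma_P$ with at most eight copies of $\sigma_h$ or $\check\sigma_h$. By \eqref{mass} and \eqref{prod},
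\[
\Big|\int_0^{\theta_1}F\Big|\lesssim\int\langle\lambda\rangle^{-1}|\hat F(\lambda)|\,\mathrm d\lambda\lesssim w_k^{-2}\|\sigma_P\|_{b-1}.\qedhere
\]
\end{proof}

\subsection{Modified actions}
We define $\cL P=\tau\{P,H_2\}$ and $\cD P=\{P,Q_0+Q\}$. The operator $\cL$ multiplies each monomial by $i\tau\Omega$. Let $\Pi$ be the projection onto the monomials with $\Omega=0$; then $\cL$ is invertible on the kernel of $\Pi$. By Proposition \ref{prop:count}, $\Pi Q=0$. For $|k|\le K$ we set
\[
J^{(4)}=-\cL^{-1}\{I_k,Q\},\qquad J^{(6)}=-\cL^{-1}(\mathrm{Id}-\Pi)\cD J^{(4)},
\]
\[
J=I_k+\tilde\mu J^{(4)}+\tilde\mu^2J^{(6)} .
\]
Since $\cD I_k=\{I_k,Q\}$, and since the term $2\mu\mathcal M$ does not affect our monomials, \eqref{low} gives
\begin{equation}\label{Jdot}
\frac{\mathrm d}{\mathrm dt}J(u)=\frac{\tilde\mu^2}{\tau}\,\Pi\cD J^{(4)}(u)+\frac{\tilde\mu^3}{\tau}\,\cD J^{(6)}(u)+\mathrm dJ(u)(-if).
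\end{equation}

The operator $\cD$ replaces one factor of a monomial by three factors. This shifts $\tau\Omega$ by $0$ or by $\pm\nu_\pi$, and by Lemma \ref{lem:alg} it decreases the product of the weights by at most a constant factor. Hence all the polynomials above are attached to $k$, and $\sigma_{\cD P}\lesssim\sigma_P*\bar\nu$. Starting from $\sigma_{\{I_k,Q\}}\le2\nu$, we obtain
\begin{equation}\label{sigmas}
\sigma_{J^{(4)}}\lesssim\sigma_4,\quad\sigma_{\cD J^{(4)}}\lesssim\sigma_4*\bar\nu,\quad\sigma_{J^{(6)}}\lesssim\sigma_6,\quad\sigma_{\cD J^{(6)}}\lesssim\sigma_6*\bar\nu .
\end{equation}

\begin{lemma}[Resonant term]\label{lem:resonant}
Every monomial of $\Pi\cD J^{(4)}$ has an index of modulus larger than $K$.
\end{lemma}
\begin{proof}
\step{(1) Reduction to the sextic normal form.} Let $S=\cL^{-1}Q$, so that $J^{(4)}=-\{I_k,S\}$. The monomials of $\{J^{(4)},Q_0\}$ have nonzero frequencies. Thus $\Pi\cD J^{(4)}=-\Pi\{\{I_k,S\},Q\}$. Since $\cL$ is a derivation of the bracket and $\Pi\cL=0$,
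\[
\Pi\{\{I_k,S\},\cL S\}=-\Pi\{\cL\{I_k,S\},S\}=-\Pi\{\{I_k,Q\},S\}.
\]
The Jacobi identity $\{I_k,\{S,Q\}\}=\{\{I_k,S\},Q\}-\{\{I_k,Q\},S\}$ then yields
\begin{equation}\label{jacobi}
\Pi\cD J^{(4)}=-\tfrac12\{I_k,\Pi\{S,Q\}\}.
\end{equation}

\step{(2) Computation.} The bracket $\{S,Q\}$ contracts a monomial $u_{k_1}u_{k_2}\overline{u_{l_1}u_j}$ with a monomial $u_{k_3}u_j\overline{u_{l_2}u_{l_3}}$. If $\nu'$ and $\nu''$ are their values of $\tau\Omega$, the resulting coefficient is $1/\nu'-1/\nu''$. On the resonances we have
\[
-\nu''=\nu'=2K^{2d-2}(k_1-l_1)\cdot G(k_2-l_1).
\]
Hence
\[
\Pi\{S,Q\}=K^{2-2d}\sum\frac{u_{k_1}u_{k_2}u_{k_3}\overline{u_{l_1}u_{l_2}u_{l_3}}}{(k_1-l_1)\cdot G(k_2-l_1)} .
\]
The sum runs over the resonant sextets in $B$ such that $l_1\notin\{k_1,k_2\}$, $k_3\notin\{l_2,l_3\}$ and $k_1+k_2-l_1\in B$.

\step{(3) Cancellation.} Consider a resonant monomial whose six indices have modulus at most $K$. If it is a product of actions, it commutes with $I_k$. Otherwise, by Proposition \ref{prop:cancel}, the two triples are disjoint. Then every ordering of the $k_j$ and of the $l_j$ satisfies the three constraints above. The coefficient of the monomial is therefore a multiple of the sum \eqref{cancel}, which vanishes. We conclude by \eqref{jacobi}.
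\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
By \eqref{mass}, \eqref{pointwise}, \eqref{sigmas} and Lemma \ref{lem:measures},
\[
w_k^2\,|J(u)-I_k(u)|\lesssim\eta L^{C\kappa}.
\]
We now integrate \eqref{Jdot}. The total mass of $\sigma_{\Pi\cD J^{(4)}}$ is $O(\|\sigma_4*\bar\nu\|_{b-1})=O(L^{C\kappa})$. By Lemma \ref{lem:resonant} and \eqref{tail}, each monomial of $\Pi\cD J^{(4)}$ has a factor with $w_j|u_j|\le L^{-4\gamma}$. Together with \eqref{forcing} and \eqref{pointwise}, this shows that the first and third terms of \eqref{Jdot} are $O(w_k^{-2}L^{C\kappa-4\gamma})$. As $t\le L^{3\gamma}$, their integrals are $O(w_k^{-2}L^{C\kappa-\gamma})$.

For the second term, we cut $[0,t]$ into at most $1+t/\tau$ intervals of length at most $\tau$, and we apply Lemma \ref{lem:osc} on each of them. By \eqref{prod}, \eqref{sigmas} and Lemma \ref{lem:measures}, we have $\|\sigma_{\cD J^{(6)}}\|_{b-1}\lesssim L^{C\kappa}$. Altogether,
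\[
w_k^2\,\big||u_k(t)|^2-|u_k(0)|^2\big|\lesssim L^{C\kappa}\Big(\eta+L^{-\gamma}+\eta^3\Big(1+\frac t\tau\Big)\Big).
\]
It remains to recall that $\eta=L^{d-\gamma+4d\kappa}\le1$ and $\tau\ge L^{2d}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Dynamics: proof of Theorem \ref{thm:main}}
Since $\overline{u_k(-t)}$ also solves \eqref{fourier}, it is enough to consider $t\ge0$.

\medskip\noindent$\bullet$ \textbf{Step 1: the bootstrap.}
Consider the Galerkin truncation. By \eqref{init}, both inequalities in \eqref{control} are strict at $t=0$. Let $T'$ be the largest time in $(0,T]$ such that $u$ is controlled on $[0,T']$. Proposition \ref{prop:high} gives $\|u(T')\|_m\le A/2$. Since $\eps\le\gamma-d$ and $T'\le L^{3\gamma-d-\eps}$, Proposition \ref{prop:low} gives
\[
w_k^2|u_k(T')|^2\le1+O(L^{C\kappa-\eps})\qquad\text{for }|k|\le K .
\]
For $\kappa$ small enough, both inequalities in \eqref{control} are thus strict at time $T'$. By continuity, $T'=T$.

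\medskip\noindent$\bullet$ \textbf{Step 2: variation of the actions.}
If $|k|\le K$, then $\langle k/L\rangle^{2d}\lesssim L^{4d\kappa}$ and $w_k\ge1$. So \eqref{frozen} follows from Proposition \ref{prop:low}, for $\kappa$ small and $L$ large. If $|k|>K$, then \eqref{rs} and \eqref{control} give, on $[0,T]$,
\[
\langle k/L\rangle^d|u_k(t)|\le\Lambda^d\langle k/\Lambda\rangle^d|u_k(t)|\le\Lambda^dW^{-1}A\le L^{-4\gamma},
\]
and \eqref{frozen} holds again.

\medskip\noindent$\bullet$ \textbf{Step 3: removing the truncation.}
Fix $L$ and let $K_\infty\to\infty$. The bound $\|u\|_m\le A$ is a uniform bound in $H^d(\T^d_L)$, which embeds compactly in the Wiener algebra $\ell^1$. By the equation, each Fourier coefficient is uniformly Lipschitz in time. So a subsequence converges in $C([0,T];\ell^1)$ to a solution of \eqref{fourier}, which is bounded in $H^d$ and satisfies \eqref{frozen}. It is continuous in $H^d$ by Duhamel's formula, and it is unique because $\ell^1$ is an algebra.\qed

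\subsection{Random data: proof of Corollary \ref{cor:gauss}}
Let $\delta=\eps/20$, and let $\mathcal A_L$ be the event that $|g_k|\le L^\delta\langle k/L\rangle$ for all $k$. For $L$ large,
\[
\mathbb P(\mathcal A_L^c)\le\sum_k\exp\big(-L^{2\delta}\langle k/L\rangle^2\big)\le\exp(-L^\delta).
\]
Let $s$ be given by Theorem \ref{thm:main} with $(\gamma-4\delta,\delta)$ in place of $(\gamma,\eps)$. On $\mathcal A_L$, the function $L^{-2\delta}u$ satisfies \eqref{data} and solves \eqref{nls} with the coupling $\alpha L^{4\delta}$. We obtain \eqref{frozen} for $u$, with the factor $L^{17\delta}$ instead of $L^\eps$, up to the time $L^{3\gamma-d-13\delta}$. This proves the first claim.

Since $\eps<\gamma-d$, we have $\theta_0\Tk\le T$ for $L$ large. For $|t|\le\theta_0\Tk$, the right-hand side of \eqref{frozen} is $O(L^{d-\gamma+\eps})$. Finally $\mathbb E[\mathbf 1_{\mathcal A_L^c}|g_k|^2]\le(2\,\mathbb P(\mathcal A_L^c))^{1/2}$, which is negligible.\qed

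\subsection{Sharpness: proof of Proposition \ref{prop:sharp}}
Let $N=\|u(0)\|_{\ell^1}\approx L^d$ and $\lambda=|\mu|N^2\approx L^{d-\gamma}\gtrsim1$. The frequencies $\omega_k$ are bounded on the support of $u(0)$. So Duhamel's formula and Young's inequality give, for $0\le t\le c_0/\lambda$ with $c_0$ small,
\[
\|u(t)\|_{\ell^1}\le2N,\qquad\|u(t)\|_{\ell^\infty}\le2,\qquad\|u(t)-u(0)\|_{\ell^1}\lesssim\lambda tN .
\]
For $k=0$, the cubic sum in \eqref{fourier} is real and at least $c_1N^2$ at time $0$, for some $c_1>0$. By the bounds above, it varies by $O(\lambda tN^2)$ on $[0,t]$. Since $\omega_0=0$ and $u_0(0)=0$, we get $|u_0(t)|\ge c_1\lambda t-O((\lambda t)^2)$. It suffices to take for $\lambda t$ a small constant.\qed

\appendix
\section{Proof of Proposition \ref{prop:count}}\label{app}

We equip the symmetric matrices with the scalar product $\tr(MM')$, and we denote by $|M\wedge M'|$ the area of the parallelogram spanned by $M$ and $M'$. To a shape $\pi=(p,q)$ we associate $M_\pi=p\otimes q+q\otimes p$. Then
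\[
\nu_\pi=K^{2d-2}\tr(GM_\pi),\qquad|p||q|\le|M_\pi|\le2|p||q| .
\]
In this appendix $K^{o(1)}$ stands for a quantity that is $O(K^a)$ for every $a>0$. We use the divisor bound: a nonzero integer of size $O(K^4)$ has $K^{o(1)}$ divisors.

\begin{lemma}\label{lem:sums}
Each matrix is equal to $M_\pi$ for at most $K^{o(1)}$ shapes $\pi$. Moreover
\[
\sum_\pi\frac1{|M_\pi|}\lesssim K^{2d-2},\qquad\sum_{\substack{M_{\pi'}\in\R M_\pi\\M_{\pi'}\ne M_\pi}}\frac1{|M_\pi-M_{\pi'}|}\le K^{2d-2+o(1)},
\]
\[
\sum_{M_{\pi'}\notin\R M_\pi}\frac1{|M_\pi\wedge M_{\pi'}|}\le K^{4d-4+o(1)} .
\]
\end{lemma}
\begin{proof}
The bound on the first sum follows from $\sum_{0<|p|\le6K}|p|^{-1}\lesssim K^{d-1}$.

\step{(1) Proportional matrices.} The matrix $M_\pi$ represents the quadratic form $x\mapsto2(p\cdot x)(q\cdot x)$. Let $p_0,q_0$ be primitive vectors in the directions of $p,q$. By unique factorization, $M_{\pi'}$ is proportional to $M_\pi$ if and only if $\pi'=(a p_0,a'q_0)$ with $a,a'$ integers, up to exchanging the two vectors. In that case $M_{\pi'}=nM_{(p_0,q_0)}$, where $n=aa'$ satisfies $0<|n|\le36K^2/(|p_0||q_0|)$. Each $n$ comes from $K^{o(1)}$ shapes, which proves the first claim. It also bounds the second sum by
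\[
K^{o(1)}\sum_{p_0,q_0}\frac1{|p_0||q_0|}\sum_{n\ne n'}\frac1{|n-n'|}\le K^{2+o(1)}\Big(\sum_{0<|p_0|\le6K}\frac1{|p_0|^2}\Big)^2\le K^{2d-2+o(1)} .
\]

\step{(2) Independent matrices.} Consider the linear forms $\ell_j(x)=\sum_{n=1}^dj^{n-1}x_n$ for $1\le j\le4d$. At most $d-1$ of them vanish at a given nonzero vector. Hence, given $\pi=(p,q)$ and $\pi'=(p',q')$, two of them, say $\ell$ and $\ell'$, vanish at none of the four vectors. It suffices to estimate the contribution of each choice of $(\ell,\ell')$.

We have $\tr(M_\pi\,\ell\otimes\ell)=2\ell(p)\ell(q)$. Testing $M_\pi$ and $M_{\pi'}$ against $\ell\otimes\ell$ and $\ell'\otimes\ell'$, we find that $|M_\pi\wedge M_{\pi'}|\gtrsim|n-n'|$, where
\[
n=\ell(p)\ell(q)\ell'(p')\ell'(q'),\qquad n'=\ell'(p)\ell'(q)\ell(p')\ell(q').
\]
We also have $|M_\pi\wedge M_{\pi'}|\ge1$, since its square is a positive integer.

The integers $n,n'$ are nonzero and of size $O(K^4)$. Given $(n,n')$, there are $K^{o(1)}$ choices for their eight factors. Given $\ell(p)$ and $\ell'(p)$, there are $O(K^{d-2})$ choices for $p$, and likewise for the three other vectors. So the third sum is at most
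\[
K^{4(d-2)+o(1)}\sum_{|n|,|n'|\lesssim K^4}\frac1{1+|n-n'|}\le K^{4d-4+o(1)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
It is enough to fix $\kappa$ and a ball $\mathcal B$ of symmetric matrices. For $M\ne0$, the set of the $G\in\mathcal B$ with $|\tr(GM)|\le\rho$ has measure $O(\rho/|M|)$. If $M,M'$ are linearly independent, the set where $|\tr(GM)|\le\rho$ and $|\tr(GM')|\le\rho'$ has measure $O(\rho\rho'/|M\wedge M'|)$.

By the first bound and the Borel--Cantelli lemma, almost every $G$ satisfies $|\tr(GM)|\ge c(G)|M|^{-d^2}$ for all nonzero symmetric integer matrices $M$, with $c(G)>0$. This proves (i). In particular $\nu_\pi=\nu_{\pi'}$ only if $M_\pi=M_{\pi'}$, so (iv) follows from Lemma \ref{lem:sums}. It also shows that, for $K$ large, the numbers $\nu_\pi$ and their nonzero differences have modulus between $K^{-2d^2}$ and $K^{2d+1}$. By monotonicity, it therefore suffices to prove (ii) and (iii), with $K^{\kappa/2}$ in place of $K^\kappa$, for $O(\log K)$ dyadic values of $R$ and $\delta$.

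Let $N_1(R)$ and $N_2(R,\delta)$ be the cardinalities in (ii) and (iii). We integrate them over $\mathcal B$ and apply Lemma \ref{lem:sums}. For independent pairs we use $|M_\pi\wedge(M_\pi-M_{\pi'})|=|M_\pi\wedge M_{\pi'}|$. For proportional pairs we keep only the condition on $\nu_\pi-\nu_{\pi'}$. This gives
\[
\int_{\mathcal B}N_1(R)\,\mathrm dG\lesssim R,\qquad\int_{\mathcal B}N_2(R,\delta)\,\mathrm dG\le K^{o(1)}(R\delta+\delta).
\]
By Markov's inequality, the set of the $G\in\mathcal B$ for which one of the required bounds fails has measure at most $K^{-\kappa/2+o(1)}$. This is summable over the powers of two, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\end{document}
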